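# Parallel Approximate Maximum Flow by Repairing One Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Khanna, Li, Patil, Wang, White and Zhong showed that approximate maximum flows and minimum cuts in undirected graphs can be computed with near-linear work and polylogarithmic depth. We give a short, self-contained proof. The algorithm keeps one hierarchy of partitions in which only part of the boundary capacity is certified to be well connected. Such a hierarchy already solves flow problems up to a small fraction of the uncertified capacity. This accuracy suffices to certify more, so the uncertified capacity decays geometrically.

## 1. Introduction

**Theorem 1.** There is a randomized PRAM algorithm that takes an undirected graph with $n$ vertices, $m$ edges and arbitrary positive capacities, two vertices $s\ne t$, and $0<\varepsilon\le1$. With high probability it returns a feasible $s$–$t$ flow and an $s$–$t$ cut whose capacity is at most $1+\varepsilon$ times the value of the flow. It uses $m\,\varepsilon^{-2}\operatorname{polylog}(n/\varepsilon)$ work and $\varepsilon^{-2}\operatorname{polylog}(n/\varepsilon)$ depth.

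By weak duality, the flow is $(1-\varepsilon)$-approximate and the cut is $(1+\varepsilon)$-approximate. Since $\varepsilon^{-2}\operatorname{polylog}(n/\varepsilon)=O(\varepsilon^{-3}\operatorname{polylog}n)$, this contains the main theorem of Agarwal et al. [1].

### Previous work

Sherman [16] reduced approximate maximum flow to building a *congestion approximator*, a small family of cuts that estimates the congestion of every demand. Räcke, Shah and Täubig [15] built one of polylogarithmic quality using approximate maximum flows. Peng [13] resolved this circularity by recursion and obtained near-linear sequential time.

The parallel proof in [1] follows that route. It uses ultrasparsifiers, $j$-trees, a version of [15] on contracted graphs, approximators for those contracted graphs, exact minimum cuts in trees with added terminals, and parallel flow decomposition.

The simplest near-linear constructions we know of are the non-recursive ones of Li, Rao and Wang [11] and of Fleischmann, Li and Li [5], both stated for the sequential model. They finish one level of a hierarchy before starting the next. Both need flows linking the boundary of each level to the level below, and both need a fair-cut algorithm [10] (a one-sided version in [5]). Better quality or speed is obtained in [2, 7, 18], using fair cuts or approximate flows as subroutines. Given an approximator, the dependence on $\varepsilon$ can be improved to $\varepsilon^{-1}$ [17].

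### What is new

Our contribution is the proof; we do not optimize logarithmic factors. We do not finish levels one at a time. Instead, a single number $\Delta$, the *deficit*, records all uncertified boundary capacity at all levels. There are two new steps.

1. Any hierarchy solves the flow problems needed to improve it, with additive error about $\Delta/\operatorname{polylog}n$ (Lemma 6).
2. Repairing the level with the largest deficit shrinks $\Delta$ geometrically, even though it damages lower levels (Lemma 8).

Unrouted flow, discarded weight and newly cut edges all go into the deficit, and later passes of the same loop deal with them. The proof therefore needs no recursion, sparsification, contraction, fair cuts, trimming or linking flows between levels. It also needs no approximator for a graph with added terminals.

The other ingredients are known, and we prove them in the forms we need:

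- multiplicative weights [6], applied to flows in the manner of Sherman [16];
- the random shortcutting of flows from [1];
- the cut–matching game [9], continued on both sides of every cut as in [5], which builds on [15].

Nested hierarchies of this kind go back to [14, 12]. Revisiting damaged lower levels appears, with subpolynomial overhead, in [4]. Low-capacity stars are used as shortcuts in [3]. Our attachment step is a lossy relative of the grafting step in [5].

## 2. Conventions and two standard tools

Arithmetic on real numbers has unit cost. We may assume that the input has no parallel edges or isolated vertices. We use textbook parallel algorithms for sorting, prefix sums, connectivity, spanning trees and subtree sums. Each takes near-linear work and polylogarithmic depth [8].

Until the last step of Section 7, $G=(V,E,c)$ is connected, $n\ge2$, and all capacities are at least $1$. For a large integer constant $K$, put
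$$U=2c(E),\qquad L=\lceil\log_2U\rceil,\qquad N=2L^2,\qquad T=KL^2,\qquad \kappa=400LN(T+1).$$
Note that $U\ge n$. An algorithm is *fast* if it uses $mL^{O(1)}$ work and $L^{O(1)}$ depth. "With high probability" (w.h.p.) means with probability at least $1-U^{-k}$, where the constant $k$ can be made as large as desired.

Write $x(S)=\sum_{v\in S}x_v$ and $x^+=\max(x,0)$. Vector inequalities are coordinatewise, and $0/0=0$. Let $c(S,S')$ be the capacity between disjoint sets, and let $\delta(S)=c(S,V\setminus S)$. For a flow $f$, let $Bf$ be its vector of net outflows. For $y\in\mathbb R^V$ define
$$\operatorname{TV}(y)=\sum_{uv\in E}c_{uv}|y_u-y_v|=\max_{|f|\le c}\langle y,Bf\rangle=\int_{\mathbb R}\delta(\{v:y_v>\theta\})\,d\theta .$$
Our assumptions on $G$ give $\max y-\min y\le\operatorname{TV}(y)$.

**Lemma 2 (multiplicative weights).** Let $Z$ be a box and let $Y$ be the convex hull of $y^1,\dots,y^k$, where $k\ge2$. Let $H:Z\times Y\to[-W,W]$ be affine in each argument, and let $0<\xi\le W$. In $O((W/\xi)^2\log k)$ iterations one can find $z\in Z$ and $y\in Y$ with
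$$H(z^*,y)\le H(z,y^*)+\xi\qquad\text{for all }z^*\in Z,\ y^*\in Y. \tag{1}$$

*Proof.* Put $\gamma=\xi/(2W)$ and $R=\lceil\gamma^{-2}\ln k\rceil$, and give each $y^a$ weight $1$. In iteration $r=1,\dots,R$, let $y_r$ be the weighted mean of the $y^a$. Let $z_r$ maximize $H(\cdot,y_r)$, and multiply the weight of each $y^a$ by $1-\gamma H(z_r,y^a)/W$. Return the averages $z$ of the $z_r$ and $y$ of the $y_r$.

Each final weight is at most the total weight. Since $e^{-u-u^2}\le1-u\le e^{-u}$ for $|u|\le1/2$, every $a$ satisfies
$$-\frac\gamma W\sum_rH(z_r,y^a)-\gamma^2R\le\ln k-\frac\gamma W\sum_rH(z_r,y_r).$$
Hence $H(z^*,y)\le\frac1R\sum_rH(z_r,y_r)\le H(z,y^a)+2\gamma W$. Take convex combinations over $a$. ∎

In our applications, the $y^a$ are multiples of indicators of sets from at most $L+1$ partitions, and $z_r$ is chosen coordinate by coordinate. Each iteration is therefore fast.

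A *network* is a list of weighted directed arcs without loops. Let $\operatorname{in}(q)$ and $\operatorname{out}(q)$ be the weights entering and leaving node $q$. Given values $y$ on the nodes, the *$y$-cost* of an arc $u\to v$ is its weight times $|y_u-y_v|$.

**Lemma 3 (shortcutting).** Consider a network with $O(mL)$ arcs and total weight $O(\kappa U)$. A fast algorithm transforms it, without increasing the number of arcs, so that:

1. at each node, $\operatorname{in}$ and $\operatorname{out}$ decrease by the same nonnegative amount;
2. every new arc joins the ends of an old path, and the total $y$-cost does not increase for any $y$;
3. w.h.p., $\sum_q\min(\operatorname{in}(q),\operatorname{out}(q))\le1/\kappa$.

*Proof.* In one round, each arc independently picks one of its two ends uniformly at random. At node $q$, lay out the incoming arcs that picked $q$ as consecutive intervals covering $[0,I_q]$, with lengths equal to their weights. Do the same for the outgoing arcs that picked $q$, covering $[0,O_q]$. Cut at all interval endpoints. A piece covered by both $u\to q$ and $q\to v$ becomes an arc $u\to v$. A piece covered by only one arc remains a copy of that arc. In both cases the weight is the length of the piece. Delete loops.

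There are no more pieces than arcs, and a round needs only sorting and prefix sums. Property 1 is immediate, and property 2 follows from the triangle inequality.

Both $\operatorname{in}(q)$ and $\operatorname{out}(q)$ drop by at least $\min(I_q,O_q)$. The events $I_q\ge\operatorname{in}(q)/2$ and $O_q\ge\operatorname{out}(q)/2$ are independent, and by symmetry each has probability at least $1/2$. So a round multiplies the expectation of the sum in property 3 by at most $7/8$. Run $O(L)$ rounds and apply Markov's inequality. ∎

## 3. Hierarchies with a deficit

A *hierarchy* is a sequence of partitions $\mathcal P_0,\dots,\mathcal P_L$ of $V$, each refining the next, where $\mathcal P_0$ consists of singletons. The members of $\mathcal P_j$ are the *clusters* of level $j$. Let $d_j(v)$ be the capacity of the edges at $v$ that leave its level-$j$ cluster. Then
$$d_0\ge d_1\ge\dots\ge d_L,\qquad d_j(C)=\delta(C)\quad\text{for }C\in\mathcal P_j .$$

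The *state* of the algorithm is a hierarchy together with *certified weights* $0\le g_j\le d_j$ for $j<L$. Its deficits are
$$\Delta_j=d_j(V)-g_j(V),\qquad\Delta=\sum_{j<L}\Delta_j.$$
Define
$$\operatorname{Dev}_j(y)=\sum_{P\in\mathcal P_{j+1}}\ \min_{a\in\mathbb R}\ \sum_{v\in P}g_j(v)\,|y_v-a|.$$
We call a minimizing $a\in[\min y,\max y]$ a *center* of $P$ and denote it by $a_P$. The state is *$\beta$-sound* if
$$\sum_{j<L}\operatorname{Dev}_j(y)\le\beta\operatorname{TV}(y)\qquad\text{for all }y\in\mathbb R^V .$$
Informally, soundness says that $G$ can simulate, for every cluster $P$, a star whose edge to $v\in P$ has capacity $g_j(v)$. We will often use the following fact: **refining a partition or lowering certified weights never increases any $\operatorname{Dev}_j$.**

**Lemma 4 (telescoping).** Suppose $|b(C)|\le\rho\,\delta(C)$ for all clusters $C$ of levels $0,\dots,i$. Then one can write $b=h_0+\dots+h_i$ with $|h_j|\le2\rho\,d_j$ for all $j$, and with $h_j(P)=0$ for all $j<i$ and $P\in\mathcal P_{j+1}$.

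*Proof.* For $v\in C\in\mathcal P_j$, put $b_j(v)=d_j(v)\,b(C)/\delta(C)$. Then $b_0=b$ and $|b_j|\le\rho d_j$. Also, $b_j$ has the same sum as $b$ on every cluster of level at least $j$. Take $h_j=b_j-b_{j+1}$ for $j<i$, and $h_i=b_i$. ∎

Let $\|b\|=\max|b(C)|/\delta(C)$, the maximum taken over all clusters $C\ne V$. The next statement says that a sound hierarchy with small deficit is a congestion approximator.

**Corollary 5.** Suppose the state is $\beta$-sound, $\Delta\le1$ and $\mathcal P_L=\{V\}$. Put $\alpha=2(\beta+1)$. Then
$$\langle b,y\rangle\le\alpha\|b\|\operatorname{TV}(y)\qquad\text{for all $y$ and all $b$ with }b(V)=0. \tag{2}$$

*Proof.* Apply Lemma 4 with $i=L$ and $\rho=\|b\|$. Since $d_L=0$, we have $h_L=0$. For $j<L$,
$$\langle h_j,y\rangle=\sum_{P\in\mathcal P_{j+1}}\sum_{v\in P}h_j(v)(y_v-a_P)\le2\|b\|\bigl(\operatorname{Dev}_j(y)+\Delta_j\operatorname{TV}(y)\bigr).$$
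Sum over $j$. ∎

## 4. The flow step

The construction uses a single flow routine. It matches supplies $\sigma$ to sinks $\tau$, except for supply behind a cheap cut and a small loss.

For a nonnegative matrix $M\in\mathbb R^{V\times V}$, let $M^{\rm out}$ and $M^{\rm in}$ be its vectors of row sums and column sums. Put $\operatorname{cost}_y(M)=\sum_{u,v}M_{uv}|y_u-y_v|$.

**Lemma 6.** In any state, let $i<L$, $0\le\sigma\le d_i-g_i$ and $0\le\tau\le d_i$. A fast algorithm finds a set $X\subseteq V$ and a nonnegative matrix $M$. The matrix has $O(mL)$ nonzero entries, each at a pair of vertices in the same cluster of $\mathcal P_{i+1}$. Moreover:

- **(a)** $M^{\rm out}\le\sigma$ and $M^{\rm in}\le\tau+2g_i/\kappa$.
- **(b)** $\operatorname{cost}_y(M)\le\kappa\operatorname{TV}(y)+\frac2\kappa\sum_{j<i}\operatorname{Dev}_j(y)$ for all $y$.
- **(c)** $\tau(P\cap X)+\kappa\,c(P\cap X,P\setminus X)\le4\sigma(P)$ for every $P\in\mathcal P_{i+1}$.
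- **(d)** W.h.p., the *loss* $(\sigma-M^{\rm out})(V\setminus X)$ is at most $(4\Delta+1)/\kappa$.

*Proof.* **Step 1: an approximate flow and a cut.** Treat the clusters $P\in\mathcal P_{i+1}$ in parallel. If $\sigma(P)=0$, take $P\cap X=\emptyset$ and set all variables on $P$ to zero. Otherwise $d_i\ne0$, so every cluster of level at most $i$ is a proper subset of $V$ and has positive boundary.

Let $Z$ be the box of triples $z=(\sigma',\tau',f)$, where $0\le\sigma'\le\sigma$ and $0\le\tau'\le\tau$ on $P$, and $f$ is a flow on the edges inside $P$ with $|f|\le\kappa c$. Let $Y$ be the convex hull of the vectors
$$\pm2\kappa\,\sigma(P)\,\mathbf 1_C/\delta(C),\qquad C\subseteq P\text{ a cluster of level at most }i.$$
Put
$$b=\sigma'-\tau'-Bf,\qquad H(z,y)=\sigma'(P)-\langle y,b\rangle .$$
For these clusters, $\sigma(C)$ and $\tau(C)$ are at most $d_i(C)\le\delta(C)$. Hence $|b(C)|\le(\kappa+1)\delta(C)$, and so $|H|\le3\kappa^2\sigma(P)$.

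Apply Lemma 2 with $\xi=\sigma(P)/\kappa$. This takes $L^{O(1)}$ iterations and returns $z=(\sigma',\tau',f)$ and $y$. We make three substitutions in (1).

First, take $z^*=0$ and let $y^*$ range over the generators of $Y$. Since $\sigma'(P)+\xi\le2\sigma(P)$, we get
$$|b(C)|\le\delta(C)/\kappa\qquad\text{for all clusters $C\subseteq P$ of level at most }i. \tag{3}$$

Second, take $y^*=0$, and let $z^*$ maximize $H(\cdot,y)$ among triples with zero supply. This gives
$$\sum_{v\in P}\tau_vy_v^++\kappa\sum_{uv\in E,\ u,v\in P}c_{uv}|y_u-y_v|\le2\sigma(P).$$
With $X_\theta=\{v\in P:y_v>\theta\}$, the left side is at least
$$\int_0^{1/2}\bigl(\tau(X_\theta)+\kappa\,c(X_\theta,P\setminus X_\theta)\bigr)\,d\theta.$$
So some $\theta\in[0,1/2]$ makes the integrand at most $4\sigma(P)$. Find it by sorting and prefix sums, and set $P\cap X=X_\theta$. This proves (c).

Third, take $y^*=y$, and obtain $z^*$ from $z$ by raising $\sigma'$ to $\sigma$ on $P\setminus X$. There $1-y_v\ge1/2$, so $(\sigma-\sigma')(P\setminus X)\le2\sigma(P)/\kappa$. Summing over $P$ and using $\sigma(V)\le\Delta$, we get
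$$(\sigma-\sigma')(V\setminus X)\le2\Delta/\kappa. \tag{4}$$

**Step 2: send the error through the stars.** Combine the solutions for all $P$. By (3) and Lemma 4,
$$\sigma'=Bf+\tau'+h_0+\dots+h_i,\qquad|h_j|\le2d_j/\kappa .$$
Build a network whose nodes are the vertices, an *entry* and an *exit* for each vertex, and a *hub* for each cluster of levels $1,\dots,i$. Its arcs carry:

- $\sigma'_v$ from the entry of $v$ to $v$;
- the flow $f$;
- $h_j(v)$ from $v$ to the hub of its level-$(j+1)$ cluster, for each $j<i$, where a negative amount reverses the arc;
- $\tau'_v+h_i(v)^+$ from $v$ to its exit.

Every vertex and hub has $\operatorname{in}\le\operatorname{out}$. No path joins different clusters of $\mathcal P_{i+1}$.

Now keep only the certified shares: multiply each $h_j(v)$, for $j\le i$, by $g_j(v)/d_j(v)$. Afterwards $|h_j|\le2g_j/\kappa$. The total arc weight removed is at most $2\Delta/\kappa$, so
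$$\sum_{q\text{ a vertex or hub}}(\operatorname{in}(q)-\operatorname{out}(q))^+\le2\Delta/\kappa. \tag{5}$$

Apply Lemma 3, and let $M_{uv}$ be the resulting weight from the entry of $u$ to the exit of $v$. Property 1 gives $M^{\rm out}\le\sigma'$ and (a).

For (b), extend any $y\in\mathbb R^V$ by giving the entry and exit of $v$ the value $y_v$, and giving each hub the center of its cluster. Before shortcutting, the total $y$-cost is at most the right side of (b). Now apply property 2.

For (d), note that shortcutting preserves (5) and the weight leaving each entry. An arc from an entry that does not end at an exit ends at a vertex or hub. Since $\operatorname{in}=(\operatorname{in}-\operatorname{out})^++\min(\operatorname{in},\operatorname{out})$, such arcs have total weight at most $(2\Delta+1)/\kappa$ w.h.p. Thus $(\sigma'-M^{\rm out})(V)\le(2\Delta+1)/\kappa$. Adding (4) proves (d). ∎

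Let **Match**$(i,\sigma,\tau)$ run this algorithm and then *split*: it replaces every cluster $C$ of level at most $i+1$ by the nonempty sets among $C\cap X$ and $C\setminus X$. It returns $(X,M)$.

The result is again a hierarchy. The $d_j$ can only grow, so $g_j\le d_j$ still holds. Every newly cut edge was inside a cluster of $\mathcal P_{i+1}$. Hence (c) and $\sigma(V)\le\Delta$ show that
$$\text{a call raises }d_j(V)\text{ by at most }8\Delta/\kappa\text{ if }j\le i+1,\text{ and leaves it unchanged otherwise.} \tag{6}$$

## 5. Certifying a region from scratch

Let $A$ be a union of clusters of $\mathcal P_{i+1}$ on which $g_i=0$. The following cut–matching game produces certified weight on $A$.

**Mix**$(i,A)$. Set $w=d_i$ on $A$ and $w=0$ elsewhere. Give each vertex $v$ the unit vector $p_v=\mathbf 1_v\in\mathbb R^V$. Repeat the following round $T$ times, and then add $w$ to $g_i$.

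1. Draw a uniform $r\in\{\pm1\}^V$ and put $x_v=\langle p_v,r\rangle$.
2. In each $P\in\mathcal P_{i+1}$ with $w(P)>0$, let $\theta$ be a $w$-weighted median of $x$. Negate $x$ and $\theta$ on $P$ if necessary, so that the vertices with $x_v>\theta$ contribute at least half of $\sum_{v\in P}w_v(x_v-\theta)^2$. Sort $P$ by $x$. Let $\tau$ be the lowest $w(P)/2$ units of weight and $\sigma$ the highest $w(P)/20$ units, dividing a vertex's weight where needed. Elsewhere set $\sigma=\tau=0$.
3. Let $(X,M)=\text{Match}(i,\sigma,\tau)$. Outside $X$, subtract $\sigma-M^{\rm out}$ from $w$.
4. Simultaneously for all $v$ with $w_v>0$, update
$$p_v\leftarrow p_v+\frac1{2w_v}\sum_u(M_{uv}+M_{vu})(p_u-p_v).$$

The calls to Match are legal because $\sigma+\tau\le w\le d_i$ and $g_i=0$ on $A$. The matrix $M$ is supported inside $A$, so (a) gives $M^{\rm in}\le\tau$. Thus $w\ge M^{\rm out}+M^{\rm in}$ after step 3, and the $p_v$ remain probability vectors.

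The vectors $p_v$ are never stored. We compute $x$ by applying the earlier sparse updates, in order, to $r$. Therefore Mix is fast.

**Lemma 7.** W.h.p., for all $y$, Mix increases $\operatorname{Dev}_i(y)$ by at most $\operatorname{TV}(y)+\sum_M\operatorname{cost}_y(M)$. The sum is over its $T$ matrices.

*Proof.* We use the potential
$$\Phi(p)=\sum_{P\in\mathcal P_{i+1}}\ \sum_{\{u,v\}\subseteq P}w_uw_v\|p_u-p_v\|_2^2=\sum_{P\in\mathcal P_{i+1}}w(P)\sum_{v\in P}w_v\|p_v-\mu_P\|_2^2,$$
where $\mu_P$ is the $w$-weighted mean of $p$ on $P$. Define $\Phi(x)$ in the same way for the scalars $x_v$.

**One round.** Fix a cluster $P$ at the start of a round, with $W=w(P)>0$. Divide the weight at each vertex $v$ into particles carrying the vector $p_v$. Each entry $M_{uv}$ gives a *matched pair* of particles of mass $M_{uv}$, one at $u$ and one at $v$. The remaining particles are the unmatched supply $\sigma-M^{\rm out}$, the unmatched sinks $\tau-M^{\rm in}$, and the rest $w-\sigma-\tau$. Computing $\Phi$ over particles gives the same value. Steps 3 and 4 amount to three operations.

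- *Average the two vectors of each matched pair.* By the second formula for $\Phi$, this lowers it by $\frac W2M_{uv}\|p_u-p_v\|_2^2$ for each pair.
- *Split $P$ and delete the unmatched supply outside $X$.* This only removes terms from the first formula. In particular, it removes every term between unmatched supply, on either side of $X$, and an unmatched sink outside $X$. These particles still carry their old vectors. By (a) and (c), those sinks have mass at least $W/2-4W/20-W/20=W/4$.
- *Merge the particles at each vertex into their mean.* By convexity, this does not increase $\Phi$.

So $\Phi$ never increases.

Put $\lambda=8\ln n$. Let $\mathcal E$ be the event that $\langle p_u-p_v,r\rangle^2\le\lambda\|p_u-p_v\|_2^2$ for all $u,v$. The median separates the supplies from the sinks. Hence on $\mathcal E$, every supply vertex $u$ and sink vertex $v$ in $P$ satisfy $\|p_u-p_v\|_2^2\ge(x_u-\theta)^2/\lambda$. The decrease of $\Phi$ within $P$ is then at least
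$$\frac W{4\lambda}\sum_{u\in P}\sigma_u(x_u-\theta)^2\ \ge\ \frac W{80\lambda}\sum_{v\in P}w_v(x_v-\theta)^2 .$$
The inequality holds because $\sigma$ is the top tenth of the upper half of the weight, and the upper half carries at least half of the last sum. The mean minimizes squared deviation, so on $\mathcal E$ the total decrease is at least $\Phi(x)/(80\lambda)$.

**All rounds.** Hoeffding's inequality gives $\Pr[\langle q,r\rangle^2>\lambda\|q\|_2^2]\le2e^{-\lambda/2}$ for every vector $q$. So $\mathcal E$ fails with probability at most $n^{-2}$. Also $\mathbb E\,\Phi(x)=\Phi(p)$, and $\Phi(x)\le n\Phi(p)$ always. Hence $\mathbb E[\Phi(x)\mathbf 1_{\mathcal E}]\ge\Phi(p)/2$.

Each round therefore multiplies the expected potential by at most $1-1/(160\lambda)$. Initially $\Phi\le U^2$. For large $K$, Markov's inequality gives $\Phi\le n^{-3}$ at the end, w.h.p.

**The certificate.** Fix $y$, and shift it so that $\min y=0$. Then $\|y\|_2\le\sqrt n\operatorname{TV}(y)$. Regard $w_vp_v(q)$ as the amount of material from origin $q$ now stored at $v$, and let
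$$D=\sum_{v,q}w_vp_v(q)\,|y_v-y_q| .$$
Initially $D=0$, and lowering $w$ cannot increase $D$. Step 4 moves $M_{uv}/2$ units in each direction between $u$ and $v$. By the triangle inequality, it increases $D$ by at most $\operatorname{cost}_y(M)$.

At the end, for $v\in P$,
$$|y_v-\langle\mu_P,y\rangle|\le\sum_qp_v(q)|y_v-y_q|+\|p_v-\mu_P\|_2\|y\|_2 .$$
By Cauchy–Schwarz, $\sum_{v\in P}w_v\|p_v-\mu_P\|_2\le\sqrt\Phi$. Summing over at most $n$ clusters, the new contribution of $A$ to $\operatorname{Dev}_i(y)$ is at most
$$D+n\sqrt\Phi\,\|y\|_2\le\sum_M\operatorname{cost}_y(M)+\operatorname{TV}(y).$$
The contribution outside $A$ does not increase. ∎

## 6. The repair loop

Start with $\mathcal P_1=\dots=\mathcal P_L=\{V\}$ and all $g_j=0$. This state is $0$-sound and has $\Delta=U$. While $\Delta>1$, and at most $N$ times, perform the following **repair**.

1. Choose $i<L$ with $\Delta_i$ largest.
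2. *Attach uncertified weight to certified weight.* Let $(A,M)=\text{Match}(i,\ d_i-g_i,\ g_i/N)$. Add $M^{\rm out}$ to $g_i$, and then set $g_i=0$ on $A$.
3. *Start afresh on the part that was cut off.* Run Mix$(i,A)$.

The sinks in step 2 are scaled by $1/N$ so that reusing old certificates costs only a constant factor over all $N$ repairs. To show that the top level is never split, we track
$$\Psi=2^Ld_L(V)+\sum_{j<L}2^j\Delta_j .$$

**Lemma 8.** W.h.p., a repair of a $\beta$-sound state

1. leaves a state that is $\bigl((1+2/N)\beta+(T+2)\kappa\bigr)$-sound;
2. multiplies $\Delta$ by at most $1-1/(2L)$ and does not increase $\Psi$.

*Proof.* Assume the conclusion of Lemma 7, and assume (d) for all $T+1$ calls to Match.

**Soundness.** For $j\ne i$, $\operatorname{Dev}_j$ never increases during the repair. So by (b), each of the $T+1$ matrices has cost at most $(\kappa+2\beta/\kappa)\operatorname{TV}(y)$.

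In step 2, let $a_P$ be the center of a cluster $P\in\mathcal P_{i+1}$ before the split. For $u,v\in P$ we have $|y_u-a_P|\le|y_u-y_v|+|y_v-a_P|$. Multiply by $M_{uv}$, sum, and use $M^{\rm in}\le(1/N+2/\kappa)g_i$. This shows that adding $M^{\rm out}$ to $g_i$ raises $\operatorname{Dev}_i(y)$ by at most
$$\operatorname{cost}_y(M)+(1/N+2/\kappa)\operatorname{Dev}_i(y).$$
Splitting, and setting $g_i=0$ on $A$, do not raise it. By Lemma 7, the final state is sound with parameter
$$\beta+(1/N+2/\kappa)\beta+(T+1)(\kappa+2\beta/\kappa)+1 .$$
Since $2(T+2)/\kappa\le1/N$, part 1 follows.

**Deficit.** Let $\eta$ be the initial value of $\Delta_i$. Initially $1<\Delta\le L\eta\le N\eta$. By (d) and (6), if a call starts with $\Delta\le6N\eta$, then its loss and its increase of each $d_j(V)$ are both at most
$$\frac{48N\eta}\kappa\le\frac\eta{8L(T+1)}. \tag{7}$$

We check by induction that every call starts this way. Previously certified weight is lost only in step 2. By (c), the amount lost there is $g_i(A)=N\tau(A)\le4N\eta$. By (7), the earlier calls raise $\sum_{j<L}d_j(V)$ by at most $\eta/8$ in total. So each call starts with
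$$\Delta\le L\eta+4N\eta+\eta/8\le6N\eta .$$

Over the whole repair, then, each $d_j(V)$ grows by at most $\eta/(8L)$, and it grows only if $j\le i+1$. The losses total at most $\eta/8$.

Outside $A$, the final $g_i$ is the initial $d_i$ minus the loss in step 2. On $A$, it is at least the initial $d_i$ minus the losses in Mix. Hence $g_i(V)$ grows by at least $7\eta/8$.

Therefore $\Delta$ falls by at least $7\eta/8-\eta/8\ge\eta/2$, which is at least a $1/(2L)$ fraction of its initial value. The change in $\Psi$ is at most $2^{i+2}\eta/8-2^i\cdot7\eta/8<0$. ∎

**Proposition 9.** The repair loop is fast. W.h.p., its final hierarchy satisfies (2) for a known $\alpha=O(L^9)$.

*Proof.* There are at most $N=2L^2$ repairs, and each is fast. By a union bound, w.h.p. Lemma 8 holds for all of them. Since
$$U(1-1/(2L))^N\le Ue^{-L}<1,$$
the loop ends with $\Delta\le1$.

Initially $\Psi=U\le2^L$, so at the end $d_L(V)\le1$. An edge between different level-$L$ clusters would contribute at least $2$. As $G$ is connected, $\mathcal P_L=\{V\}$.

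Finally, $(1+2/N)^N\le e^2$, so the state is $\beta$-sound for $\beta=e^2N(T+2)\kappa=O(L^9)$. Apply Corollary 5. ∎

## 7. From the hierarchy to a flow and a cut

What remains is Sherman's reduction [16], which we derive from Lemma 2. Fix a hierarchy satisfying (2). Let $Y_0$ be the convex hull of the vectors $\pm\mathbf 1_C/\delta(C)$ over clusters $C\ne V$. Then $\|b\|=\max_{y\in Y_0}\langle y,b\rangle$. Also, $|f|\le\rho c$ implies $\|Bf\|\le\rho$.

**Lemma 10.** Given $b$ with $b(V)=0$, a fast algorithm finds $f$ with $Bf=b$ and $|f|\le3\alpha\|b\|c$.

*Proof.* Assume $b\ne0$. Apply Lemma 2 to $H(f,y)=\langle y,Bf-b\rangle$, with $|f|\le\alpha\|b\|c$ and $y\in Y_0$. Take $W=2\alpha\|b\|$ and $\xi=\|b\|/2$. By (2) and (1), the output satisfies
$$0\le\alpha\|b\|\operatorname{TV}(y)-\langle y,b\rangle\le-\|b-Bf\|+\|b\|/2 .$$
So the norm of the remaining demand is at most $\|b\|/2$.

Do this $L$ times, each time on the remaining demand. The sum of the flows is at most $2\alpha\|b\|c$ in absolute value. Because singletons are clusters, the final remainder $b'$ satisfies $\sum_v|b'_v|\le U\|b'\|\le\|b\|$. Route it on any spanning tree, adding at most $\|b\|$ to each edge. ∎

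**Proof of Theorem 1.** Let $\chi=\mathbf 1_s-\mathbf 1_t$ and $F=1/\|\chi\|$. Then $F=\delta(C^*)$ for a cluster $C^*$ that separates $s$ from $t$. Applying (2) to $\chi$ and the indicator of the side containing $s$ shows that every $s$–$t$ cut has capacity at least $F/\alpha$.

Apply Lemma 2 to
$$H((\nu,f),y)=\nu-\langle y,\nu\chi-Bf\rangle,\qquad0\le\nu\le F,\quad|f|\le c,\quad y\in3\alpha F\,Y_0,$$
with $W=7\alpha F$ and $\xi=\varepsilon F/(3\alpha)$. This takes $\varepsilon^{-2}L^{O(1)}$ fast iterations. Write $b=\nu\chi-Bf$ for the output. Optimizing both sides of (1) gives
$$F\,(1-y_s+y_t)^++\operatorname{TV}(y)\le\nu-3\alpha F\|b\|+\frac{\varepsilon F}{3\alpha}. \tag{8}$$

Let $S$ be the cheapest cut among $C^*$ and the threshold cuts of $y$ that separate $s$ from $t$. Then $F/\alpha\le\delta(S)\le F$ and $\operatorname{TV}(y)\ge(y_s-y_t)^+\delta(S)$. So the left side of (8) is at least $\delta(S)$, and
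$$\nu\ge(1+3\alpha\|b\|)\,\delta(S)-\varepsilon\,\delta(S)/3 .$$
Route $b$ by Lemma 10, add that flow to $f$, and divide by $1+3\alpha\|b\|$. The result is a feasible $s$–$t$ flow of value $\nu'\ge(1-\varepsilon/3)\delta(S)$. In particular,
$$\delta(S)\le(1+\varepsilon/2)\,\nu'. \tag{9}$$

**Arbitrary capacities.** If $s$ and $t$ are disconnected, return the zero flow and the component of $s$. Otherwise, let $\mu$ be the largest number such that the edges of capacity at least $\mu$ connect $s$ to $t$. Find it by binary search over the sorted capacities. Some $s$–$t$ cut contains only edges of capacity at most $\mu$, so the maximum flow value is at most $m\mu$.

Delete the edges of capacity below $\varepsilon\mu/(4m)$, and lower all capacities above $2m\mu$ to $2m\mu$. Keep only the component of $s$, which contains $t$. In units of $\varepsilon\mu/(4m)$, all capacities are at least $1$ and $n\le U\le16m^3/\varepsilon$. Thus $L=O(\log(n/\varepsilon))$. On this graph, the algorithm above has the claimed work, depth and success probability.

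The flow it returns is feasible in the original graph, so $\nu'\le m\mu$ in the original units. By (9), $\delta(S)<2m\mu$, so the cut contains no lowered edge. Also $\delta(S)\ge\mu$, and the deleted edges have total capacity at most $\varepsilon\mu/4$. The original capacity of the cut is therefore at most
$$(1+\varepsilon/4)\,\delta(S)\le(1+\varepsilon/4)(1+\varepsilon/2)\,\nu'\le(1+\varepsilon)\,\nu'. \qquad\blacksquare$$
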